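\documentclass[12pt]{amsart}

\usepackage{mathptmx}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title{Superintegrability of spin Calogero-Moser chains from large momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the periodic and the open classical spin Calogero-Moser chains of a split real semisimple group are superintegrable. At large momenta the conservation laws decouple into torus invariants of the individual spins, and the theorem reduces to counting these. The proof applies to all coadjoint orbits.
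\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{1}
Spin Calogero-Moser (CM) systems describe particles with internal degrees of freedom \cite{GH}. Reshetikhin proved their superintegrability in \cite{R1} and treated symmetric spaces in \cite{R3}. In \cite{R} he introduced the periodic and open spin CM chains, which carry several spins. A compact version of the periodic reduction appears in \cite{FP}.

The main results of \cite{R}, Theorems 2 and 4 there, state that both chains are superintegrable. The proof describes the fibers of two Poisson projections, splits the fibers of the second into moduli spaces of triples of coadjoint orbits and boundary factors, and computes the dimension of each piece and of the base.

Later work has concentrated on compact groups. Feh\'er \cite{Fe} treated the principal orbit type in $T^*G/G$. Feh\'er and Fairon \cite{FF} derived reduced integrability from a torus action generated by the Hamiltonians. Smaller strata of the one-spin system were studied in \cite{CJRX} for $SU(3)$ and in \cite{MZ} for $SU(n)$. These arguments use properness of the group action, which fails for a split gauge group.

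In the proof given here neither the fibers nor the base have to be described. The conservation laws are polynomials in the momenta, and we keep only their leading terms. Each of these involves at most one spin, so they are easy to count. This bounds the number of independent conservation laws from below, and the symplectic form gives the matching upper bound. The same computation serves both chains.

Proving independence by looking at large momenta is an old device for commuting integrals, see \cite{Mo}\cite{OP} and, for spin systems, \cite{LN}. The first order expansion of Casimir functions used below also occurs in \cite[Lemma 1]{R}. Our step is to apply the device to the whole noncommutative algebra of conservation laws. The definition of the chains and the gauge fixing are taken from \cite{R}, but none of the lemmas of that paper is used.

\subsection*{2}
Following \cite{N}\cite{R}, we call a sequence of surjective Poisson maps
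\begin{equation}\label{chain}
\cS\stackrel{p_1}{\longrightarrow}\cP\stackrel{p_2}{\longrightarrow}\cB
\end{equation}
a \emph{superintegrable system} if $\cS$ is symplectic, the bracket on $\cB$ is zero, and
\[
\dim\cS=\dim\cP+\dim\cB .
\]
Let $I\subset J$ be the algebras of functions pulled back from $\cB$ and from $\cP$. Their elements are the \emph{Hamiltonians} and the \emph{conservation laws}. The \emph{rank} $\rk$ of a family of functions at a point is the dimension of the span of their differentials.

We keep the conventions of \cite{R}. Quotients are GIT quotients, the phase space is the regular part of a reduced space, and superintegrability refers to its big stratum. Thus $\cP$ and $\cB$ are replaced by the images of that stratum, whose dimensions are the generic ranks of $J$ and $I$. From the construction of the reduced space we use only that the big stratum is a symplectic manifold, whose bracket and local coordinates come from invariant functions.

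\subsection*{3}
Let $G$ be a connected split real semisimple Lie group with finite center which admits a complexification. Let $K$ be a maximal compact subgroup, with Lie algebra $\kf$. Fix a split Cartan subalgebra $\af\subset\g$ orthogonal to $\kf$, with root system $R$, and put
\[
r=\dim\af,\qquad A=\exp\af,\qquad H=Z_G(A),\qquad M=H\cap K .
\]
The group $M$ is finite. The open positive chamber in $A$ is $A_+$, and $a_\alpha=e^{\alpha(\log a)}$.

We identify $\g^*$ with $\g$ and $\kf^*$ with $\kf$ by the Killing form $(\cdot,\cdot)$. We write $gx$ for the adjoint action and $\pi:\g\to\kf$ for the orthogonal projection. Choose root vectors so that $(e_\alpha,e_{-\alpha})=1$ and the vectors $e_\alpha-e_{-\alpha}$ span $\kf$, and write
\[
x=x_0+\sum_{\alpha\in R}x_\alpha e_\alpha,\qquad x_0\in\af .
\]
The algebra $\RR[\g]^H$ is spanned by the monomials of weight zero. Let $c_1,\dots,c_r$ be homogeneous generators of $\RR[\g]^G$. By Chevalley's theorem their gradients $\nabla c_j(p)$ form a basis of $\af$ for every regular $p\in\af$.

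\subsection*{4}
Section \ref{periodic} treats the periodic chain. The large momentum argument is Proposition \ref{leading}, the facts about one spin are in Lemma \ref{spin}, and superintegrability is Theorem \ref{thm-per}. Section \ref{open} adds two boundary spins and proves Theorem \ref{thm-open} for the open chain. The printed definition of $\cP$ for the open chain in \cite{R} needs a correction, which is explained in Appendix \ref{compare}.

\section{Periodic spin Calogero-Moser chains}\label{periodic}

\subsection{The phase space and the conservation laws}\label{per-def}
Use right translations to identify $T^*(G^{\times n})$ with $\g^{\times n}\times G^{\times n}$, with coordinates $x^{(i)},g_i$ and indices modulo $n$. Put
\begin{equation}\label{xy}
y^{(i+1)}=-g_i^{-1}x^{(i)},\qquad \mu^{(i)}=x^{(i)}+y^{(i)} .
\end{equation}
The gauge group $G^{\times n}$ acts by
\begin{equation}\label{gauge}
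x^{(i)}\mapsto h_ix^{(i)},\qquad g_i\mapsto h_ig_ih_{i+1}^{-1},
\end{equation}
so $x^{(i)}$, $y^{(i)}$ and $\mu^{(i)}$ are all conjugated by $h_i$. The \emph{spins} $\mu^{(i)}$ are the components of the moment map. For coadjoint orbits $\cO_1,\dots,\cO_n\subset\g$ set
\begin{align*}
\cS(\cO)&=\{(x,g)\mid \mu^{(i)}\in\cO_i\}/G^{\times n},\\
\cP(\cO)&=\{(x,y)\mid \mu^{(i)}\in\cO_i,\ y^{(i+1)}\in -Gx^{(i)}\}/G^{\times n}.
\end{align*}
The map $p_1$ sends $(x,g)$ to $(x,y)$. The map $p_2$ sends $(x,y)$ to the class of $x$ in $(\g/G)^{\times n}$, and $\cB(\cO)$ is its image. So $J$ consists of the gauge invariant polynomials in $(x,y)$, and $I$ is generated by the functions $c_j(x^{(i)})$.

The pair $(x,y)$ is the moment map for left and right translations. It is therefore a Poisson map, and $c_j(x^{(i)})$ commutes with all functions of $(x,y)$. Hence $p_1$ and $p_2$ are Poisson and $\{I,J\}=0$. The following standard observation reduces superintegrability to a lower bound.

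\begin{lemma}\label{criterion}
On the big stratum $\rk I+\rk J\leq\dim\cS$. Near a point of equality both ranks are constant, the fibers of $p_1$ are isotropic of dimension $\rk I$, and the components of the fibers of $p_2$ are symplectic leaves.
\end{lemma}

\begin{proof}
Let $V_I\subset V_J$ be the spans of the Hamiltonian vectors of $I$ and $J$ at a point. Their symplectic complements are $V_I^\perp=\ker d(p_2p_1)$ and $V_J^\perp=\ker dp_1$. Since $\{I,J\}=0$ we have $V_I\subset V_J^\perp$, which is the inequality.

Suppose equality holds. Ranks are lower semicontinuous, so both are constant nearby. The space $\ker dp_1=V_I$ is isotropic. The tangent space to the symplectic leaf of $\cP$ is $dp_1(V_J)=dp_1(V_I^\perp)=\ker dp_2$.
\end{proof}

\subsection{The regular part of the phase space}\label{per-reg}
The regular part consists of the points where $g_1\cdots g_n$ is conjugate to some $a\in A_+$. A gauge transformation brings $g$ to $(1,\dots,1,a)$, and the remaining gauge group is the diagonal copy of $H$. Equations \eqref{xy} become
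\begin{equation}\label{slice}
x^{(i)}=x^{(n)}-\mu^{(i+1)}-\dots-\mu^{(n)},\qquad
x^{(n)}-a^{-1}x^{(n)}=\mu^{(1)}+\dots+\mu^{(n)} .
\end{equation}
The operator $1-a^{-1}$ vanishes on $\af$ and is invertible on $\af^\perp$. So the spins range over
\[
N=\{\mu\in\cO_1\times\dots\times\cO_n\mid \mu^{(1)}_0+\dots+\mu_0^{(n)}=0\},
\]
the \emph{momentum} $p=x^{(n)}_0$ is arbitrary, and
\begin{equation}\label{affine}
x^{(i)}=p+b^{(i)}(a,\mu),
\end{equation}
where $b^{(i)}$ is smooth in $a$, linear in the spins, and independent of $p$. We need nothing else about $b^{(i)}$.

The regular part is thus $A_+\times\af\times Y$ with $Y=N/H$. Its big stratum is $A_+\times\af\times Y^\circ$, where $Y^\circ$ is the big stratum of $Y$, and $\dim\cS=2r+\dim Y$.

\subsection{Conservation laws at large momenta}
Consider two families of functions on $Y$:
\[
I_\infty=\{\text{components of }\mu^{(i)}_0\}_{1\leq i\leq n},\qquad
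J_\infty=\{f(\mu^{(i)})\mid f\in\RR[\g]^H\}_{1\leq i\leq n}.
\]

\begin{proposition}\label{leading}
Fix $a\in A_+$ and $v\in Y^\circ$. For all $p$ outside a proper algebraic subset of $\af$, the ranks of $I$ and $J$ at $(a,p,v)$ satisfy
\[
\rk I\geq r+\rk_v I_\infty,\qquad \rk J\geq r+\rk_v J_\infty .
\]
\end{proposition}

\begin{proof}
Fix a regular $p_*\in\af$. Every $f\in\RR[\g]^H$ equals $F(p_*,\cdot)$ for some $F\in\RR[\g\times\g]^G$. Indeed, let $G_\CC$ be the complex adjoint group. The orbit $G_\CC p_*$ is closed, and the stabilizer of $p_*$ is a maximal torus which fixes $f$. So $(gp_*,\mu)\mapsto f(g^{-1}\mu)$ is an invariant regular function on the closed subvariety $G_\CC p_*\times\g_\CC$. Extend it to a polynomial, average over a maximal compact subgroup of $G_\CC$, and take the real part.

By \eqref{affine}, every $\phi\in J$ is a polynomial in $p$. Call $\lim_{t\to\infty}t^{-e}\phi(a,tp,v)$ a \emph{leading term} of $\phi$, if the limit exists. The expression under the limit is then a polynomial in $1/t$, so its derivatives converge as well. From \eqref{affine} we read off:
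\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\text{function}&\text{leading term}\\ \hline
c_j(x^{(n)})\in I & c_j(p)\\
c_j(x^{(i)})-c_j(x^{(i)}-\mu^{(i)})\in I & (\nabla c_j(p),\mu_0^{(i)})\\
F(x^{(i)},\mu^{(i)})\in J & F(p,\mu^{(i)})
\end{array}
\]
The second function is in $I$ because $x^{(i)}-\mu^{(i)}$ is conjugate to $x^{(i-1)}$. In the third row $F\in\RR[\g\times\g]^G$ is homogeneous in its first argument. Any invariant $F$ is a sum of such terms.

At $(a,p_*,v)$ the differentials of the leading terms in the first row span the $r$ components of $dp$. Modulo these, the second row spans the differentials of $I_\infty$, and the third row spans those of $J_\infty$. So the leading terms of $I$ and of $J$ have at least the stated ranks at this point.

Linear independence is an open condition. Hence the functions themselves have at least these ranks at $(a,tp_*,v)$ for large $t$. The Jacobian minors which show this are polynomials in $p$, and they do not vanish identically.
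\end{proof}

By Lemma \ref{criterion} and Proposition \ref{leading}, it remains to prove that
\begin{equation}\label{count}
\rk I_\infty+\rk J_\infty=\dim Y\quad\text{on a dense subset of }Y^\circ .
\end{equation}
Both inequalities of Proposition \ref{leading} are then equalities on a dense set, so $\dim\cB=r+\rk I_\infty$.

\subsection{One spin}
Call $\mu\in\g$ \emph{full} if $\mu_\alpha\neq0$ for all $\alpha\in R$.

\begin{lemma}\label{spin}
Let $\g$ be simple, let $\cO\neq\{0\}$ be an orbit, and define $\nu:\cO\to\af$ by $\nu(\mu)=\mu_0$.
\begin{enumerate}
\item[(i)] The full points form a dense open subset of $\cO$. At a full point $\nu$ is a submersion, and the common kernel of the differentials of $\RR[\g]^H$ is the $r$-dimensional space $[\af,\mu]$.
\item[(ii)] In every fiber of $\nu$, the points where $\nu$ is a submersion are dense. The fiber over $0$ is not empty.
\end{enumerate}
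\end{lemma}

\begin{proof}
(i) The span of $\cO$ is a nonzero ideal, so it is $\g$. Hence each $\mu_\alpha$ is a nonzero analytic function on the connected manifold $\cO$, and full points are dense. Let $V(\mu)\subset\af^*$ be the span of the roots $\alpha$ with $\mu_\alpha\neq0$. Since $[e_{-\alpha},\mu]_0=\mu_\alpha[e_{-\alpha},e_\alpha]$, the map $\nu$ is a submersion whenever $V(\mu)=\af^*$.

Let $\mu$ be full, let $w$ lie in the common kernel, and put $t_\alpha=w_\alpha/\mu_\alpha$. The invariants $\mu_0$, $\mu_\alpha\mu_{-\alpha}$ and $\mu_\alpha\mu_\beta\mu_{-\alpha-\beta}$ give
\[
w_0=0,\qquad t_{-\alpha}=-t_\alpha,\qquad t_{\alpha+\beta}=t_\alpha+t_\beta\quad(\alpha,\beta,\alpha+\beta\in R).
\]
By induction on the height, $t_\alpha=\alpha(\xi)$ for some $\xi\in\af$. That is, $w=[\xi,\mu]$. Conversely, invariance puts $[\af,\mu]$ in the kernel.

(ii) Suppose $V=V(\mu)\neq\af^*$. The span of the $e_\beta$ with $\beta\notin V$ is normalized by $\af$ and by the $e_\alpha$ with $\alpha\in V$. So the subalgebra it generates is a nonzero ideal, and equals $\g$. As $\mu\neq0$, we have $[e_\beta,\mu]\neq0$ for some root $\beta\notin V$. In
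\[
\exp(te_\beta)\mu=\mu+t[e_\beta,\mu]+\tfrac{t^2}{2}[e_\beta,[e_\beta,\mu]]+\cdots
\]
the terms have weights in the disjoint sets $V,\ \beta+V,\ 2\beta+V,\dots$. So for arbitrarily small $t\neq0$ this point has the same Cartan component as $\mu$ and a strictly larger space $V$. After at most $r$ such steps $V=\af^*$.

For the last claim we use the rotation argument familiar from Kostant's convexity theorem \cite{Ko}. Choose $\mu$ with $(\mu_0,\mu_0)$ minimal on a $K$-orbit in $\cO$. The subgroup $\exp\RR(e_\alpha-e_{-\alpha})\subset K$ fixes $\ker\alpha\subset\af$ pointwise and contains a representative of the reflection in $\alpha$. It therefore moves $\mu_0$ continuously to its mirror image, along the line perpendicular to $\ker\alpha$. Minimality forces $\alpha(\mu_0)=0$ for all $\alpha$, so $\mu_0=0$.
\end{proof}

\subsection{The superintegrability of the periodic chain}

\begin{theorem}\label{thm-per}
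For every $n\geq1$ and arbitrary coadjoint orbits $\cO_1,\dots,\cO_n$, the maps
\[
\cS(\cO)\stackrel{p_1}{\longrightarrow}\cP(\cO)\stackrel{p_2}{\longrightarrow}\cB(\cO)
\]
form a superintegrable system, and the conclusions of Lemma \ref{criterion} hold on a dense open subset of the big stratum. If $\g$ is simple and all orbits are nonzero, then $\dim\cB=nr$, and for $n\geq2$ also $\dim\cS=\sum_i\dim\cO_i$.
\end{theorem}

\begin{proof}
We check \eqref{count}. The orbits and $Y$ are products over the simple ideals of $\g$, and ranks add. So we may assume that $\g$ is simple. Zero spins play no role in \eqref{count}. Discard them, and let $k$ be the number of those that remain.

If $k\leq1$, then $I_\infty$ vanishes on $Y$, and $J_\infty$ consists of all invariant polynomials. These give local coordinates on $Y^\circ$, which proves \eqref{count}.

Let $k\geq2$ and $D=\sum_i\dim\cO_i$. By Lemma \ref{spin}(ii), $N$ is not empty, and any point of $N$ can be approximated in $N$ by points where all $k$ maps $\nu:\cO_i\to\af$ are submersions. Near such a point $N$ is a manifold of dimension $D-r$. Its projection to each $\cO_i$ is a submersion, because a change of $\mu_0^{(i)}$ can be compensated by another spin. Hence the points where all spins are full are dense in $N$.

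On the set of these points $H$ acts properly, with closed orbits and finite stabilizers, so $\dim Y=D-2r$. There $I_\infty$ defines a submersion to the space of $k$-tuples in $\af$ with sum zero. By Lemma \ref{spin}(i), the common kernel of the differentials of $J_\infty$ on $N$ is $\bigoplus_i[\af,\mu^{(i)}]$. Therefore
\[
\rk I_\infty=(k-1)r,\qquad \rk J_\infty=(D-r)-kr,
\]
and the sum is $D-2r$. The dimension formulas follow from $\dim\cB=r+\rk I_\infty$ and $\dim\cS=2r+\dim Y$.
\end{proof}

\begin{remark}
For semisimple $\g$ the proof gives $\dim\cB=\sum_s r_s\max(k_s,1)$. Here $r_s$ is the rank of the $s$-th simple ideal, and $k_s$ is the number of orbits with nonzero projection to it. In particular $\dim\cB=nr$ whenever every orbit projects nontrivially to every simple ideal.
\end{remark}

\begin{remark}
For simple $\g$ and $k\geq2$, a complete set of conservation laws consists of the Hamiltonians and the functions
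\[
(\ad_x^l\mu,\mu),\qquad ([\ad_x^l\mu,\ad_x^m\mu],\mu),\qquad l,m\geq0,\quad (x,\mu)=(x^{(i)},\mu^{(i)}).
\]
Indeed, choose $p_*$ so that the numbers $\alpha(p_*)$ are distinct. Each projection $\mu\mapsto\mu_\alpha e_\alpha$ is then a polynomial in $\ad_{p_*}$. So at $x=p_*$ these functions span the quadratic and cubic monomials used in Lemma \ref{spin}(i).
\end{remark}

\section{Open spin Calogero-Moser chains}\label{open}

\subsection{The phase space and the conservation laws}\label{open-def}
Let $n\geq0$, and consider $T^*(G^{\times n+1})$ with coordinates $x^{(i)},g_i$, $0\leq i\leq n$. Formulas \eqref{xy}, with indices no longer cyclic, define $y^{(1)},\dots,y^{(n+1)}$ and $\mu^{(1)},\dots,\mu^{(n)}$. The gauge group $K\times G^{\times n}\times K$ acts by \eqref{gauge}, with $h_0,h_{n+1}\in K$. Its moment map consists of the $\mu^{(i)}$ and the two \emph{boundary spins}
\[
\mu'=\pi(x^{(0)}),\qquad \mu''=\pi(y^{(n+1)}).
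\]
Fix $G$-orbits $\cO_i\subset\g$ and $K$-orbits $\cO',\cO''\subset\kf$, and put
\[
X=\cO'\times\cO_1\times\dots\times\cO_n\times\cO''.
\]
Define $\cS(\cO)$, $\cP(\cO)$ and $\cB(\cO)\subset(\g/G)^{\times n+1}$ as in section \ref{per-def}, with this gauge group and with the spins restricted to $X$. Again $J$ consists of the gauge invariant polynomials in $(x,y)$, and $I$ is generated by the $c_j(x^{(i)})$. So $\{I,J\}=0$ and Lemma \ref{criterion} applies.

\subsection{The regular part of the phase space}
The regular part is defined by $g_0\cdots g_n\in KA_+K$. By the Cartan decomposition we can bring $g$ to $(1,\dots,1,a)$ with $a\in A_+$, and the remaining gauge group is the diagonal copy of $M$. The first equation of \eqref{slice} still holds, and the second is replaced by
\[
\pi(x^{(n)})=\mu'+\pi(\mu^{(1)}+\dots+\mu^{(n)}),\qquad \pi(a^{-1}x^{(n)})=-\mu''.
\]
These equations do not involve $p=x_0^{(n)}$. For each positive root they prescribe $x^{(n)}_\alpha-x^{(n)}_{-\alpha}$ and $a_\alpha^{-1}x^{(n)}_\alpha-a_\alpha x^{(n)}_{-\alpha}$. This system has a unique solution, since $a_\alpha>1$.

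Hence the regular part is $A_+\times\af\times Y$ with $Y=X/M$. All the $x^{(i)}$ have the form \eqref{affine}, and so does $-y^{(n+1)}=a^{-1}x^{(n)}$.

\subsection{The superintegrability of the open chain}

\begin{theorem}\label{thm-open}
For every $n\geq0$ and arbitrary coadjoint orbits $\cO',\cO_1,\dots,\cO_n,\cO''$, the maps
\[
\cS(\cO)\stackrel{p_1}{\longrightarrow}\cP(\cO)\stackrel{p_2}{\longrightarrow}\cB(\cO)
\]
form a superintegrable system, and the conclusions of Lemma \ref{criterion} hold on a dense open subset of the big stratum. We have $\dim\cS=2r+\dim X$. If every $\cO_i$ projects nontrivially to every simple ideal of $\g$, then $\dim\cB=(n+1)r$.
\end{theorem}

\begin{proof}
For $F\in\RR[\g\times\g]^G$, the functions $F(x^{(0)},\mu')$ and $F(-y^{(n+1)},\mu'')$ lie in $J$. If $F$ is homogeneous in its first argument, their leading terms are $F(p,\mu')$ and $F(p,\mu'')$. Add them to the third row of the table. Proposition \ref{leading} then holds with $J_\infty$ enlarged by $f(\mu')$ and $f(\mu'')$, $f\in\RR[\g]^H$.

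It remains to check \eqref{count}. As before we may assume that $\g$ is simple. Since $M$ is finite we may count on $X$, one factor at a time.

On a nonzero orbit $\cO_i$, Lemma \ref{spin}(i) shows that generically $I_\infty$ has rank $r$ and $J_\infty$ has rank $\dim\cO_i-r$. On $\cO'$ the family $J_\infty$ contains $\mu'_\alpha\mu'_{-\alpha}=-(\mu'_\alpha)^2$. Each coordinate $\mu'_\alpha$ is analytic on the connected manifold $\cO'$, so it vanishes identically or is nonzero on a dense open set. The squares of the coordinates therefore have generic rank $\dim\cO'$. The same holds for $\cO''$.

The ranks add up to $\dim X$, which proves \eqref{count}. Each nonzero $\cO_i$ contributes $r$ to $\rk I_\infty$, which gives the formula for $\dim\cB$.
\end{proof}

\appendix

\section{Comparison with the intermediate space in \cite{R}}\label{compare}

For the periodic chain our spaces and maps are those of \cite[section 1.5]{R}. For the open chain, the definition of $\cP(\cO)$ printed in \cite[section 2.6]{R} retains only $\pi(x^{(0)})$ and $\pi(y^{(n+1)})$ at the two ends, whereas we retain $x^{(0)}$ and $y^{(n+1)}$. Our space is the one on which the dimension count of \cite{R} is carried out. The fibers of $p_2$ are described in \cite[Lemma 3]{R} as products with two boundary factors, and these factors record the $K$-orbits of $x^{(0)}$ and $y^{(n+1)}$.

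With the printed definition the balance of dimensions can fail. Each copy of $K$ then acts on one boundary spin only, and transitively, so the boundary spins disappear in the quotient. Take $\g$ simple, $n=1$ and $\cO_1\neq\{0\}$. The printed space lies in $(\g\times\cO_1)/G$. This quotient has dimension at most $\dim\cO_1$, because a regular $p\in\af$ and a full $\mu$ have a finite common stabilizer. Thus
\[
\dim\cP+\dim\cB\leq\dim\cO_1+2r=\dim\cS-\dim\cO'-\dim\cO''.
\]
The right side is less than $\dim\cS$ if, for example, $G=SL_3(\RR)$ and $\cO'$ is a two-sphere.

If $n\geq1$ and both boundary orbits are points, the proof of Theorem \ref{thm-open} needs no boundary conservation laws. It then applies to the printed space as well.

\end{document}
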